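\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Intersection of two lattices and generalized spectral characterization of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a controllable graph on $n$ vertices with walk matrix $W$ and discriminant $\Delta$, and put
$$\theta(G)=\gcd\{2^{-\lfloor n/2\rfloor}\det W,\Delta\}.$$
Guo, Wang and Wang found a criterion for $G$ to be determined by its generalized spectrum when $\theta(G)$ is odd but need not be squarefree. We give a short, self-contained proof of their theorem. A generalized cospectral mate yields a rational orthogonal matrix $Q$, and we let the adjacency matrix act on $\Z^n\cap Q\Z^n$. Modulo any prime dividing a denominator of $Q$, this action has two independent invariant subspaces with the same minimal polynomial. The theorem follows by counting dimensions, and so do the earlier results of Wang and of Wang and Yu on which the original proof relies.
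\end{abstract}

\noindent\textbf{Keywords:} Generalized spectrum; Controllable graph; Lattice; Rational orthogonal matrix.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 05C50

\section{Introduction}

Throughout, $G$ is a simple graph on $n$ vertices and $A$ is its adjacency matrix. We write $e$ for the all-one vector, $J=ee^\T$ for the all-one matrix, and $\chi(X;x)=\det(xI-X)$ for the characteristic polynomial of a matrix $X$. A graph $H$ is \emph{generalized cospectral} with $G$ if $H$ has the same adjacency spectrum as $G$ and the complement of $H$ has the same adjacency spectrum as the complement of $G$. If every such $H$ is isomorphic to $G$, then $G$ is \emph{determined by its generalized spectrum} (DGS).

The arithmetic study of this property, begun by Wang and Xu \cite{WX}, makes use of the \emph{walk matrix} and the \emph{discriminant}
$$W=W(G)=[e,Ae,\ldots,A^{n-1}e],\qquad \Delta=\prod_{i>j}(\alpha_i-\alpha_j)^2,$$
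where the $\alpha_i$ are the eigenvalues of $A$. One calls $G$ \emph{controllable} when $W$ is nonsingular. The number $2^{-\lfloor n/2\rfloor}\det W$ is an integer (see \cite{W13}, or Lemma~\ref{level} below), so the next definition makes sense.

\begin{definition}[\cite{GWW}]
Put $\theta(G)=\gcd\{2^{-\lfloor n/2\rfloor}\det W,\Delta\}$.
\end{definition}

Work of Wang and of Wang and Yu gives the following criterion.

\begin{theorem}[\cite{W13,W17,WY}]\label{old}
A controllable graph $G$ is DGS whenever $\theta(G)$ is odd and squarefree.
\end{theorem}

Guo, Wang and Wang \cite{GWW} extended it by allowing square factors in $\theta(G)$. Their statement involves a polynomial due to Wang, Wang and Zhu, and the $p$-adic valuation $\ord_p$, with $\ord_p(0)=\infty$.

\begin{definition}[\cite{WWZ}]
For an odd prime $p$, let $\Phi_p(G;x)$ be the greatest common divisor of $\chi(A;x)$ and $\chi(A+J;x)$ in $\F_p[x]$.
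\end{definition}

\begin{theorem}[\cite{GWW}]\label{main}
Let $G$ be a controllable graph with $\theta(G)$ odd. Suppose that
\begin{equation}\label{key}
\min\{\ord_p(\det\phi(A)),\ \ord_p(\det\phi(A+J))\}=\deg\phi
\end{equation}
for every prime $p$ with $p^2\mid\theta(G)$ and every monic irreducible $\phi\in\F_p[x]$ with $\phi^2\mid\Phi_p(G;x)$. Then $G$ is DGS.
\end{theorem}

\begin{remark}
To form the determinants in Eq.~\eqref{key}, one lifts $\phi$ to $\Z[x]$. In \cite{GWW} the lift has coefficients in $\{0,\ldots,p-1\}$. The proof below works for any lift.
\end{remark}

The aim of this paper is to give a simpler proof of Theorem~\ref{main}. We know of two earlier approaches. Both start from the rational orthogonal matrix $Q$ that conjugates $A$ to the adjacency matrix of a mate, and both study the primes dividing its common denominator $\ell$.

The proof in \cite{GWW} first quotes from \cite{WX,W13,W17,WY} the facts that $\ell$ is odd and that $p^2$ divides both $\det W$ and $\Delta$ for each prime $p\mid\ell$. It then combines the primary decomposition of $\F_p^n$, totally isotropic subspaces, Smith normal forms and a computation modulo $p^2$. Simpler or more general treatments of some of the quoted facts appear in \cite{QWWZ,VW1,VW2}.

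More recently, Xiang \cite{X} developed a local theory whose criterion, at odd primes, is equivalent to that of \cite{GWW}. As outlined in \cite[Section~2.4]{X}, it identifies the discriminant module of the lattice $W\Z^n$ with a finite quotient ring of $\Z[x]$. It then regards $\Z^n$ and $Q\Z^n$ as ideals of this ring, splits the ring into local components, and shows that components which are chain rings cannot contribute to $\ell$. Modules over $\Z[x]$ were used earlier in this subject by Lvov and Van Werde \cite{LVW}.

Our proof uses none of this structure theory. We replace $\Z^n$ by
$$M=\Z^n\cap Q\Z^n$$
and do linear algebra in $M/pM$. The lattices $\ell\Z^n$ and $\ell Q\Z^n$ give two independent $A$-invariant subspaces of $M/pM$. They have the same minimal polynomial, because a matrix is integral exactly when its transpose is (Lemma~\ref{two}). This one observation yields the repeated factor $\phi$, the failure of Eq.~\eqref{key}, and the divisibility of $\Delta$ and $\det W$ by $p^2$. No result of the papers above is assumed, and Theorem~\ref{old} is reproved as the case in which the hypothesis \eqref{key} is vacuous.

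Several ingredients are borrowed. Lemmas~\ref{parity} and~\ref{exist} are known, and we include their usual proofs. Lemma~\ref{level} is the argument of Qiu, Wang, Wang and Zhang \cite{QWWZ} for the prime $2$, written in terms of $M$. Comparing two unimodular lattices through their intersection is classical, for instance in Kneser's method of neighbours \cite{K}. The formula $\Delta=\pm\det\chi'(A)$ is used for the same purpose by Van Werde \cite{VW2}, and our bound for the rank of the walk matrix is a form of the Hautus test from control theory \cite{H}. The contribution here is Lemma~\ref{two} and the deduction of Proposition~\ref{div} from it.

\section{Preliminaries}

\subsection{Lattices modulo $p$}

By a \emph{lattice} we mean a subgroup of $\Q^n$ generated by a basis of $\Q^n$. If $M$ is a lattice and $p$ is a prime, then $M/pM$ is an $n$-dimensional space over $\F_p$. A rational matrix $X$ with $XM\subset M$ becomes integral when written in a basis of $M$. Hence it acts on $M/pM$, and its characteristic polynomial there is $\chi(X;x)$ modulo $p$. If $X$ is nonsingular, then $[M:XM]=|\det X|$.

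\begin{lemma}\label{index}
Let $M$ be a lattice and $p$ a prime.
\begin{itemize}
\item[\textup{(i)}] If the image in $M/pM$ of a lattice $N\subset M$ has dimension at most $n-r$, then $p^r\mid[M:N]$.
\item[\textup{(ii)}] If $XM\subset M$ and $X$ has nullity at least $r$ on $M/pM$, then $p^r\mid\det X$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the group $M/N$ maps onto $M/(N+pM)$, which has dimension at least $r$ over $\F_p$. In (ii), either $\det X=0$ or we can apply (i) to $N=XM$.
\end{proof}

\subsection{Walk matrix modulo $2$}

\begin{lemma}[\cite{W17,QWWZ}]\label{parity}
There is a monic $f\in\Z[x]$ of degree $\lceil n/2\rceil$, depending only on $\chi(A;x)$, such that $f(A)e\equiv0\pmod 2$.
\end{lemma}

\begin{proof}
A principal submatrix of $A$ is congruent modulo $2$ to a skew-symmetric integral matrix, so the principal minors of odd order are even. Over $\F_2$, the polynomial $\chi(A;x)$ for even $n$, or $x\chi(A;x)$ for odd $n$, therefore contains only even powers of $x$. It is thus the square of a monic polynomial $f$ of degree $\lceil n/2\rceil$. The matrix $F=f(A)$ is symmetric, and $F^2=0$ over $\F_2$ by the Cayley--Hamilton theorem. Hence, over $\F_2$,
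$$(Fe)_i=\sum_jF_{ij}=\sum_jF_{ij}^2=(F^2)_{ii}=0$$
for all $i$. Lift $f$ to a monic integral polynomial.
\end{proof}

\subsection{Rational regular orthogonal matrix}

\begin{lemma}[\cite{JN,WX}]\label{exist}
Let $G$ be controllable, and let $H$ be generalized cospectral with $G$, with adjacency matrix $B$. Then some rational orthogonal matrix $Q$ satisfies $Qe=e$ and $Q^\T AQ=B$.
\end{lemma}

\begin{proof}
The formula for the determinant of a rank-one perturbation gives
$$(-1)^n\chi(J-I-A;-1-x)=\det(xI-A+J)=\chi(A;x)\Bigl(1+\sum_{k\ge0}\frac{e^\T A^ke}{x^{k+1}}\Bigr),$$
and likewise for $B$. So $e^\T A^ke=e^\T B^ke$ for all $k\ge0$. With $W_H=W(H)$, this gives $W^\T W=W_H^\T W_H$ and $W^\T AW=W_H^\T BW_H$. Thus $W_H$ is nonsingular, and $Q=WW_H^{-1}$ satisfies $Q^\T Q=I$ and $Q^\T AQ=B$. The first column of $QW_H=W$ reads $Qe=e$.
\end{proof}

\begin{definition}
The \emph{level} $\ell$ of $Q$ is the positive generator of the ideal $\{k\in\Z: kQ\text{ is integral}\}$.
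\end{definition}

An integral orthogonal matrix that fixes $e$ is a permutation matrix. So $H$ is isomorphic to $G$ if $\ell=1$.

\section{Proof of Theorem \ref{main}}

Let $G$, $H$, $B$ and $Q$ be as in Lemma~\ref{exist}, and let $\ell$ be the level of $Q$. We make no assumption on $\theta(G)$ until the last step. Put
$$L=\Z^n,\qquad L'=Q\Z^n,\qquad M=L\cap L',\qquad N=W\Z^n.$$
Since $\ell Q$ and $\ell Q^\T$ are integral, $M$ contains $\ell L$ and $\ell L'$. In particular, $M$ is a lattice. From $AQ=QB$, $Qe=e$ and $JQ=J$ we get
$$AL\subset L,\qquad AL'\subset L',\qquad e\in M,\qquad JL=JL'=\Z e.$$
Hence $A$ and $J$ map $M$ into itself, and $N\subset M$. Moreover, $[L:M]\,L\subset M\subset L'$, which says that $[L:M]\,Q^\T$ is integral. Therefore
\begin{equation}\label{tower}
\ell\mid[L:M]\qquad\text{and}\qquad|\det W|=[L:M]\,[M:N].
\end{equation}

\begin{lemma}\label{level}
The number $2^{-\lfloor n/2\rfloor}\det W$ is an integer multiple of $\ell$.
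\end{lemma}

\begin{proof}
The polynomial $f$ of Lemma~\ref{parity} serves for both $A$ and $B$. Thus $f(A)e=Qf(B)e$ lies in $2L\cap2L'=2M$. So the image of $N$ in $M/2M$ is spanned by the vectors $A^ke$ with $k<\lceil n/2\rceil$. Lemma~\ref{index}(i) gives $2^{\lfloor n/2\rfloor}\mid[M:N]$, and Eq.~\eqref{tower} finishes the proof.
\end{proof}

Now let $p$ be any prime factor of $\ell$. Write $V=M/pM$, and let $U$ and $U'$ be the images in $V$ of $\ell L$ and $\ell L'$. Both are $A$-invariant. The next lemma is the key step.

\begin{lemma}\label{two}
We have $U\cap U'=0$ and $JU=JU'=0$. The restrictions of $A$ to $U$ and to $U'$ have the same minimal polynomial $\mu$, and $\mu$ is not constant.
\end{lemma}

\begin{proof}
The preimages of $U$ and $U'$ in $M$ are $\ell L+pM\subset pL$ and $\ell L'+pM\subset pL'$. As $pL\cap pL'=pM$, we get $U\cap U'=0$. The matrix $J$ maps $\ell L$ and $\ell L'$ to $\ell\Z e\subset pM$, so $JU=JU'=0$.

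Put $k=\ell/p$ and let $g\in\Z[x]$. Then $g(A)U=0$ means $kg(A)L\subset M$, and $g(A)U'=0$ means $kg(A)L'\subset M$. Since $g(A)$ preserves $L$ and $L'$, it follows that
\begin{align*}
g(A)U=0&\iff kg(A)L\subset L'\iff kQ^\T g(A)\text{ is integral},\\
g(A)U'=0&\iff kg(A)L'\subset L\iff kg(A)Q\text{ is integral}.
\end{align*}
The two matrices on the right are transposes of each other, because $A$ is symmetric. So the same polynomials annihilate $U$ and $U'$. The polynomial $g=1$ is not one of them, since $kQ$ is not integral.
\end{proof}

Fix a monic irreducible factor $\phi\in\F_p[x]$ of $\mu$, and let $d\ge1$ be its degree.

\begin{proposition}\label{div}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] $\phi^2$ divides $\chi(A;x)$ and $\chi(A+J;x)$ over $\F_p$.
\item[\textup{(ii)}] $p^{2d}$ divides $\det\phi(A)$ and $\det\phi(A+J)$, for any lift of $\phi$ to $\Z[x]$.
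\item[\textup{(iii)}] $p^2\mid\Delta$.
\item[\textup{(iv)}] $p^2\mid\det W$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C$ be $A$ or $A+J$. By Lemma~\ref{two}, $U$ and $U'$ are independent $C$-invariant subspaces of $V$, and $C$ has minimal polynomial $\mu$ on each of them.

(i) The polynomial $\phi$ divides both $\chi(C|_U;x)$ and $\chi(C|_{U'};x)$, and their product divides $\chi(C;x)$ over $\F_p$.

(ii) The map $\phi(C)$ is singular on $U$, for otherwise $\mu/\phi$ would annihilate $U$. Its kernel in $U$ is then a nonzero vector space over the field $\F_p[x]/(\phi)$, so it has dimension at least $d$ over $\F_p$. The same is true in $U'$. Hence
\begin{equation}\label{null}
\phi(C)\text{ has nullity at least $2d$ on $V$},
\end{equation}
and Lemma~\ref{index}(ii) applies.

(iii) Let $\chi'$ be the derivative of $\chi(A;x)$, so that $\Delta=\pm\prod_i\chi'(\alpha_i)=\pm\det\chi'(A)$. By (i), $\phi$ divides $\chi'$ over $\F_p$. By \eqref{null}, $\chi'(A)$ therefore has nullity at least $2$ on $V$, and Lemma~\ref{index}(ii) applies again.

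(iv) Division of $x^k$ by $\phi$ shows that, in $V$, every vector $A^ke$ lies in
$$\operatorname{span}\{e,Ae,\ldots,A^{d-1}e\}+\phi(A)V.$$
By \eqref{null}, this subspace has dimension at most $d+(n-2d)<n$. So $p\mid[M:N]$ by Lemma~\ref{index}(i). By Eq.~\eqref{tower}, $p$ also divides $[L:M]$, and hence $p^2\mid\det W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ satisfies the hypotheses but has a non-isomorphic generalized cospectral mate $H$. Then $\ell>1$, and we may choose $p$ and $\phi$ as above. By Lemma~\ref{level} and Proposition~\ref{div}(iii), $p$ divides $\theta(G)$, so $p$ is odd. Parts (iii) and (iv) of Proposition~\ref{div} now give $p^2\mid\theta(G)$, and part (i) gives $\phi^2\mid\Phi_p(G;x)$. Thus Eq.~\eqref{key} holds for $p$ and $\phi$. But its left side is at least $2\deg\phi$ by part (ii), a contradiction.
\end{proof}

\begin{remark}
The natural map $M/pM\to L/pL=\F_p^n$ sends $U'$ onto the column space of $\ell Q$ modulo $p$, which is the subspace studied in \cite{GWW}. It sends $U$ to zero. Working in $M/pM$ keeps this second subspace, and that is what replaces the computation modulo $p^2$.
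\end{remark}

\section{An example}

The following example can be checked by hand, and shows that \eqref{null} may fail if $V$ is replaced by $\F_p^n$. The graph is not controllable, but Lemma~\ref{two} and \eqref{null} need only the matrix $Q$.

\medskip
\noindent\textbf{Example 1.} Let $G$ have vertices $1,\ldots,7$ and edges $12$, $23$, $45$, $56$, $25$, $17$, $27$, $37$. Write $e_1,\ldots,e_7$ for the standard basis, and put
$$z=(1,1,1,-1,-1,-1,0)^\T,\qquad Q=I-\tfrac13zz^\T.$$
Then $Q$ is orthogonal, fixes $e$ and has level $3$. From $Az=z+3e_7$ we get $Q^\T AQ=A-ze_7^\T-e_7z^\T$. This is the adjacency matrix of the graph in which vertex $7$ is joined to $4,5,6$ instead of $1,2,3$. Here
$$M=\{v\in\Z^7: z^\T v\equiv0\pmod3\},$$
and $U$ and $U'$ are the lines in $M/3M$ spanned by $u=3e_1$ and $u'=3e_1-z$. The vectors
$$(A-I)u=3(e_2+e_7-e_1),\qquad(A-I)u'=3(e_2-e_1)$$
lie in $3M$. So $\phi=x-1$, and $A-I$ has nullity at least $2$ on $M/3M$. This agrees with $\det(A-I)=-9$. On $\F_3^7$, in contrast, the kernel of $A-I$ is the line spanned by $z$, which accounts for only one of the two factors $3$.

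\end{document}
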